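\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[most]{tcolorbox}
\usepackage[unicode,hidelinks]{hyperref}

\newtcolorbox[auto counter,number within=section]{wbox}{colback=white,colframe=black,
  fonttitle=\bfseries,title=Problem~\thetcbcounter,boxrule=0.5pt,boxsep=1pt,
  left=2pt,right=2pt,top=2pt,bottom=2pt,arc=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
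\newcommand{\OO}{\mathcal{O}}
\newcommand{\cls}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\NP}{\cls{NP}}
\newcommand{\coNP}{\cls{coNP}}
\newcommand{\PNP}{\cls{P^{NP}}}
\newcommand{\PLOP}{\cls{P^{LOP}}}
\newcommand{\PCW}{\cls{PCW}}
\newcommand{\PTW}{\cls{PTW}}
\newcommand{\PMA}{\cls{PMA}}
\newcommand{\MA}{\cls{MA}}
\newcommand{\coMA}{\cls{coMA}}
\newcommand{\coAM}{\cls{coAM}}
\newcommand{\SymP}{\cls{S_2^P}}
\newcommand{\LinP}{\cls{L_2^P}}
\newcommand{\SigP}{\cls{\Sigma_2^P}}
\newcommand{\ZPPNP}{\cls{ZPP^{NP}}}
\newcommand{\LOP}{\textnormal{\textsc{LOP}}}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}

\title{Condorcet Winners, Tournaments and Linear Orders in $\SigP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gilboa, Goldberg, Koutsoupias and Nisan introduced three classes of \SigP{} problems with unique witnesses, based on Condorcet winners (\PCW), majority arguments (\PMA) and tournament winners (\PTW). They proved that $\PNP\subseteq\PCW\subseteq\PTW\subseteq\SymP$, that $\PMA\subseteq\SymP\cap\coAM$, and that \PTW{} contains the linear ordering class \LinP. We strengthen their results for each of the three classes.
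\begin{itemize}
\item We prove that $\PCW=\PNP$, unconditionally. Hence the existence of a Condorcet winner among exponentially many candidates, of a winning die, and of a strongly popular partition in an additively separable or fractional hedonic game are all \PNP-complete problems.
\item We prove that $\PMA\subseteq\coMA$. It follows that $\PMA\subseteq\PTW$, which refutes their conjecture that these two classes are incomparable.
\item We construct an oracle relative to which $\LinP\subsetneq\PTW$, and therefore $\LinP\ne\SymP$. It comes from an exponential lower bound for algorithms that make adaptive queries to the Linear Ordering Principle.
\end{itemize}
\end{abstract}
\newpage
\tableofcontents
\newpage

\section{Introduction}
\label{sec:intro}
A problem in \SigP{} is \emph{unambiguous} when none of its instances has two witnesses. Voting provides a basic example. A Condorcet winner defeats every other candidate in a pairwise majority vote, so an election has at most one. When the candidates are exponentially many, for instance all partitions of a set of agents, checking a proposed winner is already a \coNP{} task. Finding the winner looks harder still. The majority relation may have cycles, and so there is no evident quantity on which to run binary search.

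Gilboa, Goldberg, Koutsoupias and Nisan \cite{GGKN} organized such problems according to the reason why the witness is unique. Their class \PTW{} is built on the search for a source in a succinct tournament. The subclass \PCW{} asks that the tournament be the majority relation of polynomially many voters, each of whom gives every candidate a numerical score. In the third class, \PMA, a witness must own more than half of the edges of a bipartite graph. Their main results are the inclusions
\[
\PNP\subseteq\PCW\subseteq\PTW\subseteq\SymP,\qquad
\LinP\subseteq\PTW,\qquad
\coNP\subseteq\PMA\subseteq\SymP\cap\coAM,
\]
where \LinP{} is the class of Korten and Pitassi \cite{KP}, based on finding the minimum of a linear order. They placed the Condorcet problem in \PNP{} for two voters and left it open for three. They also asked how \PCW{} and \PMA{} relate to \MA{} and \LinP, asked for oracle separations, and conjectured that \PMA{} and \PTW{} are incomparable.

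Our main result is that the first inclusion above is an equality:
\[
\PCW=\PNP.
\]
Thus a deterministic polynomial-time algorithm with an \NP{} oracle finds the Condorcet winner for any number of voters. Together with the hardness results of \cite{GGKN,Gil}, this shows that the dice problems of \cite{GGKN}, and strong popularity in additively separable and in fractional hedonic games, are \PNP-complete.

Next, we improve both upper bounds on \PMA{} by proving $\PMA\subseteq\coMA$. Consequently \PCW{} and \PMA{} both lie in \LinP, and the conjectured incomparability fails.

It is then natural to ask whether \PTW{} also falls into \LinP. We show that no relativizing proof can establish this. There is an oracle relative to which \PTW{} is not even contained in the Turing closure of the Linear Ordering Principle. The same oracle separates \LinP{} from \SymP; we are not aware of an earlier oracle that does so. With two simpler oracles, this shows that Figure~\ref{fig:classes} omits no relativizing inclusion among \PCW, \PMA, \LinP{} and \PTW. We do not settle whether $\PTW=\SymP$.

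After reviewing related work, we fix notation in Section~\ref{sec:prelims}. Sections~\ref{sec:PCW}, \ref{sec:PMA} and~\ref{sec:PTW} state the results on \PCW, \PMA{} and \PTW{} and explain the ideas behind them. Section~\ref{sec:discussion} lists open questions. The appendix contains the proofs.

\begin{figure}[h]
\centering
\begin{tikzpicture}[arrow/.style={-{Stealth[length=2.5mm]},thick}]
\node (coNP) at (0,0) {\coNP};
\node[red] (PCW) at (3.2,0.8) {$\PNP=\PCW$};
\node (PMA) at (2.1,-0.8) {\PMA};
\node (coMA) at (4.4,-0.8) {\coMA};
\node (L) at (6.4,0) {\LinP};
\node (PTW) at (8.5,0) {\PTW};
\node (S) at (10.4,0) {\SymP};
\node (Z) at (12.4,0) {\ZPPNP};
\draw[arrow] (coNP)--(PCW);
\draw[arrow] (coNP)--(PMA);
\draw[arrow,red] (PMA)--(coMA);
\draw[arrow] (coMA)--(L);
\draw[arrow] (PCW)--(L);
\draw[arrow] (L)--node[above,red]{$*$}(PTW);
\draw[arrow] (PTW)--(S);
\draw[arrow] (S)--(Z);
\end{tikzpicture}
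\caption{Inclusions among the classes, with new results in red. The starred inclusion is strict relative to an oracle.}
\label{fig:classes}
\end{figure}

\subsection{Related Literature}
\label{sec:RL}
The best previous upper bounds on \PCW{} pass through \PTW{} and \SymP. Cai \cite{Cai} proved $\SymP\subseteq\ZPPNP$, and Chakaravarthy and Roy \cite{CR} proved $\SymP\subseteq\cls{P^{prAM}}$. Hirsch and Volkovich showed that $\cls{P^{prMA}}\subseteq\LinP$ \cite{HVa} and, more recently, that $\SymP\subseteq\cls{P^{prSBP}}$ \cite{HVb}, noting that this bound covers all three classes of \cite{GGKN}. These algorithms for \SymP{} shrink a set of surviving candidates, and they need to sample from that set or to estimate its size. The algorithm of Fortnow, Impagliazzo, Kabanets and Umans \cite{FIKU} for succinct zero-sum games also relies on sampling.

Our algorithm uses the multiplicative weights method \cite{FS99}. The fact that a sum of coordinatewise comparisons can be handled through its marginals is familiar from Colonel Blotto games \cite{ADH}, where multiplicative weights has also been implemented over exponentially many strategies \cite{BHK}. In our setting the available strategies form the range of an arbitrary circuit, and this is the difficulty that the algorithm has to overcome.

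Black-box separations are known among total search problems at this level of the hierarchy. Korten and Pitassi \cite{KP} proved lower bounds for strong range avoidance, and Fleming, G\'al, Imrek and Marciot \cite{FGIM} showed that the Linear Ordering Principle does not reduce to it. Closest to our lower bound is work of Narusevych \cite{Nar} in bounded arithmetic. It asks whether the minimum of a linear order defined by an oracle machine can be fixed by assigning polynomially many oracle bits, and answers positively for machines that make one query. We also fix such a minimum, for machines that make many queries, but we use a richer kind of condition than a partial assignment. We borrow the notion of a spread distribution from work on sunflowers \cite{ALWZ}, and the idea of hiding a sparse set from the literature on relativized Arthur--Merlin games \cite{San}.

\section{Preliminaries}
\label{sec:prelims}
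We write $[N]=\{1,\dots,N\}$, denote concatenation by $xy$, and read bit strings as non-negative integers when convenient. A \emph{tournament} has exactly one directed edge between any two vertices, and the tail of an edge \emph{beats} its head. A \emph{source} beats all other vertices. Completeness refers to polynomial-time many-one reductions. To relativize a class defined by a circuit problem, we give the oracle to the reduction and allow oracle gates in the circuits.

We use the standard definitions of \MA{} and \SymP{} (see \cite{RS}), and write \coMA{} for the complements of languages in \MA. It is known that $\coMA\subseteq\SymP\cap\coAM$ \cite{RS,Bab}.

\begin{definition}[\cite{KP}]
A language $L$ is in \LinP{} if there is a polynomial-time predicate that defines, for each input $x$, a strict linear order on the strings of some polynomial length, such that $x\in L$ exactly when the minimum of this order begins with $1$.
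\end{definition}

We use the inclusions $\PNP\cup\MA\subseteq\LinP$ \cite{KP} (see also \cite{HVa,HVb}) and $\LinP\subseteq\PTW\subseteq\SymP$ \cite{GGKN}. Their proofs relativize. The search problem behind \LinP{} also allows relations that are not linear orders.

\begin{wbox}
\prob{Linear-Ordering-Principle} (\LOP)\\
\textbf{Input:} A Boolean circuit defining a binary relation $\prec$ on $\bits{\ell}$.\\
\textbf{Output:} Either a \emph{minimum}, namely an element $a$ with $a\prec b$ for all $b\ne a$, or a \emph{violation}, namely a counterexample to irreflexivity, totality or transitivity.
\end{wbox}

A violation is checked by evaluating $\prec$ on at most three pairs. We let \PLOP{} be the class of languages decided by a polynomial-time machine that makes adaptive \LOP{} queries and is correct whichever valid answers it receives. Clearly $\LinP\subseteq\PLOP$. Some papers take \PLOP{} as the definition of \LinP, and our separation holds under either definition.

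\section{The Class Polynomial Condorcet Winner (\texorpdfstring{\PCW}{PCW})}
\label{sec:PCW}
We treat elections and dice together, through the following problem.

\begin{wbox}
\prob{Score-Winner}\\
\textbf{Input:} Boolean circuits $\CC_1,\dots,\CC_m\colon\bits{n}\to\bits{b}$, and a nonzero symmetric $m\times m$ integer matrix $A$ written in unary.\\
\textbf{Question:} Is there $x\in\bits{n}$ such that
$\sum_{i,j}A_{ij}\sgn\big(\CC_i(x)-\CC_j(y)\big)>0$ for all $y\ne x$?\\
Such an $x$ is called the \emph{winner}.
\end{wbox}

When $A$ is the identity matrix and $b=n$, this is the problem \prob{Ckt-Condorcet} of \cite{GGKN}, and \PCW{} is the class of languages that reduce to it. Its restriction to $k$ voters is denoted $\prob{Ckt-Condorcet}[k]$. When $A$ is the all-ones matrix we obtain \prob{Ckt-Dice}, in which the scores of $x$ are the faces of a die.

\begin{theorem}
\label{thm:score}
A deterministic polynomial-time algorithm with an \NP{} oracle decides \prob{Score-Winner}, and outputs the winner when there is one.
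\end{theorem}

\begin{theorem}
\label{thm:PCW}
$\PCW=\PNP$. The equality also holds relative to every oracle.
\end{theorem}

The algorithm searches for the winner's vector of scores. It keeps a distribution $\mu$ on \emph{all} vectors of $m$ scores, including those that belong to no candidate. This freedom lets $\mu$ be a product distribution, which can be stored and updated exactly.

In each round we ask the oracle for a real candidate that does not lose by much to a random vector from $\mu$. Either answer teaches us something. If such a candidate exists and is not the winner, then the winner does better against it than $\mu$ does, so we move weight towards vectors that do well against it. If no such candidate exists, then the winner itself loses to $\mu$. Since $\mu$ ties with itself, we now move weight towards vectors that do \emph{badly} against $\mu$. Both updates preserve the product form and noticeably raise the probability of the winner's vector. This can happen only polynomially many times.

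Theorem~\ref{thm:PCW} identifies the complexity of every \PCW-complete problem. It also settles the case of $k\ge3$ voters.

\begin{corollary}
\label{cor:complete}
The following problems are \PNP-complete.
\begin{enumerate}
\item \prob{Score-Winner}, \prob{Ckt-Condorcet}, and $\prob{Ckt-Condorcet}[k]$ for every $k\ge1$.
\item The problems \prob{Ckt-Dice} and \prob{Graph-Dice} of \cite{GGKN}.
\item The existence of a strongly popular partition in additively separable hedonic games, and in fractional hedonic games (even with non-negative valuations).
\end{enumerate}
\end{corollary}

\section{The Class Polynomial Majority Argument (\texorpdfstring{\PMA}{PMA})}
\label{sec:PMA}
The class \PMA{} consists of the languages that reduce to the following problem of \cite{GGKN}.

\begin{wbox}
\prob{Edge-Majority}\\
\textbf{Input:} Boolean circuits $\CC\colon\bits{n+m}\to\bits{m+1}$ and $\VV\colon\bits{m+1}\to\bits{n+m}$, and an integer $k\ge1$. A pair $(x,y)\in\bits{n}\times\bits{m}$ is an \emph{edge} if $\VV(\CC(xy))=xy$ and $\CC(xy)\ge k$.\\
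\textbf{Question:} Is there $x$ such that $(x,y)$ is an edge for every $y$?
\end{wbox}

A solution owns at least half of the edge labels in $\bits{m+1}$. In the \coAM{} protocol of \cite{GGKN}, Arthur samples labels and Merlin then refutes their owners. We observe that Merlin can speak first. Only a constant number of vertices own a constant fraction of the labels, so he can refute all of them in advance. Arthur then uses a collision test to check that no large owner was left out.

\begin{theorem}
\label{thm:PMA}
$\PMA\subseteq\coMA$. Consequently, $\PMA\subseteq\LinP\subseteq\PTW$.
\end{theorem}

This disproves the conjecture in \cite[Section~5]{GGKN}. The conjecture does hold in a relativized sense if \PTW{} is replaced by \PCW.

\begin{theorem}
\label{thm:incomparable}
There is an oracle relative to which $\PMA\not\subseteq\PCW$, and an oracle relative to which $\PCW\not\subseteq\PMA$.
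\end{theorem}

The first oracle comes from a routine adversary argument. As noted in \cite{GGKN}, Fortnow and Yamakami \cite{FY} used a language of a similar kind for a separation from \PNP.

\section{The Class Polynomial Tournament Winner (\texorpdfstring{\PTW}{PTW})}
\label{sec:PTW}
The class \PTW{} consists of the languages that reduce to the following problem of \cite{GGKN}.

\begin{wbox}
\prob{Weak-Tournament-Source}\\
\textbf{Input:} A Boolean circuit $\CC\colon\bits{2n}\to\{0,1\}$.\\
\textbf{Question:} Is there $x\in\bits{n}$ such that $\CC(xy)=1$ and $\CC(yx)=0$ for all $y\ne x$?
\end{wbox}

To compare tournaments with linear orders we use a query model. A decision tree reads the directions of edges in an unknown tournament, and a run of the tree \emph{touches} the endpoints of the edges that it reads.

\begin{definition}
\label{def:query}
An \emph{\LOP{} query of cost $w$} consists of a nonempty set $E$ of at most $2^w$ elements and, for each $(a,b)\in E^2$, a decision tree that determines whether $a\prec b$. Every run of each tree touches at most $w$ vertices. A valid answer is a minimum or a violation of $\prec$.

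An \emph{\LOP{} algorithm of cost $w$} is a deterministic algorithm that makes at most $w$ such queries, adaptively. It must be correct for all valid answers. Its running time is not restricted.
\end{definition}

Reading one edge is a query with $|E|=2$. An \NP{} query can also be simulated, by ordering the accepting computation paths before the rejecting ones.

\begin{theorem}
\label{thm:query}
For every sufficiently large integer $w$, no \LOP{} algorithm of cost $w$ decides whether a tournament on $w^{30}$ vertices has a source. This holds even for tournaments that are the majority relation of three linear orders.
\end{theorem}

\begin{theorem}
\label{thm:oracle}
There is an oracle relative to which $\PTW\not\subseteq\PLOP$. Relative to this oracle, $\LinP\subsetneq\PTW\subseteq\SymP$.
\end{theorem}

Theorem~\ref{thm:query} also shows that access to the scores is essential in Theorem~\ref{thm:score}. If only the outcomes of pairwise votes are visible, then three voters are enough to defeat every efficient black-box algorithm, even one with an \LOP{} oracle.

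The proof is an adversary argument. The adversary builds a small election whose candidates beat all other vertices, always placing new candidates above the old ones. At the end it can put either a single vertex or a $3$-cycle on top. It answers a query with a violation whenever it can afford to create one. The hard case is a relation that is a linear order on every tournament still possible. Its minimum has no short certificate, and might change whenever a candidate is added.

We associate each potential minimum with a few candidates that support it. If the element with the higher supporters nearly always came first in the order, then three independent groups of supporters, arranged in a Condorcet cycle, would produce a cycle in $\prec$. So the element with the \emph{lower} supporters comes first with constant probability. By adding the supporters of a suitable element now, the adversary therefore disposes of a constant fraction of its future rivals. After $O(w)$ repetitions the minimum can be fixed. A weight function on sets of vertices accounts for decision trees that look beyond the supporters of the two elements being compared.

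\section{Discussion}
\label{sec:discussion}
The main question left open is whether $\PTW=\SymP$. We have neither a proof nor a separating oracle. Equality would give \SymP{} a complete problem and would make \PTW{} closed under complement. Our adversary does not apply, because it relies on the transitivity of the queried relation.

Theorem~\ref{thm:score} allows voters to have weights written in unary. With binary weights the winner's relative margin can be exponentially small, and our bound on the number of rounds becomes exponential. That problem is in \PTW, and we do not know whether it is in \PNP. Finally, it would be interesting to characterize \PMA{} exactly between \coNP{} and \coMA.

\newpage
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
Appendices~\ref{app:PCW}, \ref{app:PMA} and~\ref{app:PTW} prove the results of Sections~\ref{sec:PCW}, \ref{sec:PMA} and~\ref{sec:PTW}, respectively.

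\appendix
\section{Proofs of Section \ref{sec:PCW} (\texorpdfstring{\PCW}{PCW})}
\label{app:PCW}
Fix an instance of \prob{Score-Winner}. Let $R=\{0,\dots,2^b-1\}$ and $M=\sum_{i,j}|A_{ij}|$, and write $\CC(x)=(\CC_1(x),\dots,\CC_m(x))\in R^m$. For $u,v\in R^m$ define
\[
g(u,v)=\frac1M\sum_{i,j}A_{ij}\sgn(u_i-v_j).
\]
Since $A$ is symmetric, $g(u,v)=-g(v,u)$. Since $A$ is integral, a winner $x^*$ satisfies
\begin{equation}
\label{eq:margin}
g(\CC(x^*),\CC(y))\ge 1/M\qquad\text{for all }y\ne x^*.
\end{equation}

A \emph{test} is a function on $R^m$ of the form
\[
h(u)=\sum_{\ell}\alpha_\ell\sgn(u_{i_\ell}-c_\ell),
\qquad\text{where } c_\ell\in R\text{ and }\sum_\ell|\alpha_\ell|\le1.
\]
We call the $c_\ell$ its \emph{thresholds}. Grouping the terms by coordinate gives $h(u)=\sum_i h_i(u_i)$ with $\sum_i\max_t|h_i(t)|\le1$. For each $v$ the function $g(\cdot,v)$ is a test. Negations and averages of tests are tests.

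The first lemma replaces a product distribution by a short list of vectors.

\begin{lemma}
\label{lem:quantiles}
Let $\mu=\mu_1\times\dots\times\mu_m$ be a distribution on $R^m$, and let $F_i$ be the cumulative distribution function of $\mu_i$. For $s\in[k]$ define the \emph{quantile vector} $v^s$ by $v^s_i=\min\{t\in R: F_i(t)\ge s/k\}$. Then every test $h$ satisfies
\[
\Big|\EX_\mu h-\frac1k\sum_{s=1}^k h(v^s)\Big|\le\frac2k.
\]
\end{lemma}
\begin{proof}
We have $v^s_i\le t$ if and only if $s\le kF_i(t)$. Hence the uniform distribution on the list $v_i^1,\dots,v_i^k$ has distribution function $\lfloor kF_i(t)\rfloor/k$, which is within $1/k$ of $F_i(t)$. For an integer random variable $t$ with distribution function $F$, we have $\EX\sgn(t-c)=1-F(c)-F(c-1)$. The bound therefore holds for each function $\sgn(u_i-c)$, and it extends to tests by the triangle inequality.
\end{proof}

The second lemma is the usual multiplicative weights estimate, applied to each coordinate.

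\begin{lemma}
\label{lem:update}
Let $\mu$ be a product distribution on $R^m$ with full support, let $h$ be a test, and let $0<\eta\le1/2$. Define the product distribution $\mu'$ by
\begin{equation}
\label{eq:update}
\mu_i'(t)=\mu_i(t)\cdot\frac{1+\eta h_i(t)}{1+\eta\,\EX_{\mu_i}h_i}.
\end{equation}
Then $\ln\mu'(u)-\ln\mu(u)\ge\eta\big(h(u)-\EX_\mu h\big)-\eta^2$ for every $u\in R^m$.
\end{lemma}
\begin{proof}
For $|z|\le1/2$ we have $z-z^2\le\ln(1+z)\le z$. Thus
\[
\ln\mu'(u)-\ln\mu(u)\ge\sum_i\big(\eta h_i(u_i)-\eta^2h_i(u_i)^2-\eta\,\EX_{\mu_i}h_i\big).
\]
The lemma follows because $\sum_i h_i(u_i)^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
Let $k=8M$, $\eta=1/(8M)$ and $T=64M^2mb$. Start with the uniform distribution $\mu$ on $R^m$, and perform the following round $T$ times.
\begin{enumerate}
\item Compute the quantile vectors $v^1,\dots,v^k$ of $\mu$.
\item Ask the oracle whether some $y\in\bits{n}$ satisfies
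\begin{equation}
\label{eq:ask}
\frac1k\sum_{s=1}^k g(\CC(y),v^s)\ge-\frac1{2M}.
\end{equation}
\item If so, find such a $y$ by prefix search, and use one more query to check whether it is the winner. If it is, output $y$ and halt. Otherwise, set $h=g(\cdot,\CC(y))$.
\item If no $y$ satisfies \eqref{eq:ask}, set $h=-\frac1k\sum_{s}g(\cdot,v^s)$.
\item Update $\mu$ by \eqref{eq:update}, using the test $h$.
\end{enumerate}
If all $T$ rounds are completed, report that there is no winner.

\emph{Correctness.} The algorithm outputs only a verified winner, so it is correct on no-instances. Suppose that a winner $x^*$ exists, and let $u^*=\CC(x^*)$. We claim that every completed round satisfies
\begin{equation}
\label{eq:gap}
h(u^*)-\frac1k\sum_s h(v^s)\ge\frac1{2M}.
\end{equation}
If $h$ was set in Step 3, then $y\ne x^*$, so $h(u^*)\ge1/M$ by \eqref{eq:margin}. Moreover, \eqref{eq:ask} and the antisymmetry of $g$ give $\frac1k\sum_s h(v^s)\le1/(2M)$. If $h$ was set in Step 4, then $x^*$ fails \eqref{eq:ask}, so $h(u^*)>1/(2M)$. In this case antisymmetry gives $\sum_s h(v^s)=-\frac1k\sum_{s,s'}g(v^s,v^{s'})=0$. This proves \eqref{eq:gap}.

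By Lemma~\ref{lem:quantiles}, it follows that $h(u^*)-\EX_\mu h\ge\frac1{2M}-\frac2k=\frac1{4M}$. By Lemma~\ref{lem:update}, the round increases $\ln\mu(u^*)$ by at least
\[
\frac{\eta}{4M}-\eta^2=\frac1{64M^2}.
\]
Initially $\ln\mu(u^*)=-mb\ln2$. After $T$ completed rounds we would have $\ln\mu(u^*)\ge mb(1-\ln2)>0$, which is impossible. Hence the algorithm finds $x^*$.

\emph{Running time.} The numbers $k$ and $T$ are polynomial because $A$ is written in unary. Each test used by the algorithm has at most $km$ thresholds in each coordinate. Therefore, at all times, $R$ can be divided into at most $1+2kmT$ intervals on which $\mu_i$ is constant. The values of $h_i$ are integer multiples of $1/(kM)$, so $64M^3(1+\eta h_i(t))$ is a positive integer smaller than $128M^3$. Thus $\mu_i$ is proportional to a function whose values are positive integers of size at most $(128M^3)^T$. We store the intervals and these integers, using polynomially many bits. From this representation we can perform the update and evaluate $F_i$ exactly, and we find the quantiles by binary search. Finally, \eqref{eq:ask} can be checked in polynomial time for a given $y$, so all the oracle queries are in \NP.
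\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PCW}]
Theorem~\ref{thm:score} gives $\PCW\subseteq\PNP$. Its proof only evaluates the circuits, so it relativizes.

The reverse inclusion is proved in \cite{GGKN}. To see that it relativizes, we recall a standard argument \cite{Kre}, which needs only one voter. Fix a \PNP{} machine and an input. Call a string $z=1\alpha\omega c$ \emph{valid} if $\alpha$ is a sequence of oracle answers, $\omega$ contains a witness for each query answered positively in the run with answers $\alpha$, and $c$ is any bit. The lengths of $\alpha$ and $\omega$ are fixed by padding. Among valid strings, the largest $\alpha$ is the true sequence of answers. Give an invalid string the score $0$. Give a valid string $z$ the score $z$ if its run accepts, and the score $1\alpha\omega0$ if its run rejects. The highest score is attained uniquely if and only if the machine accepts.
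\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
The problems in the first item are in \PNP{} by Theorem~\ref{thm:score}. They are \PNP-hard by the preceding proof, after adding voters with constant scores if necessary. The problems in the second item are \PCW-complete by \cite{GGKN}, and those in the third are \PCW-complete by \cite{Gil}. Now apply Theorem~\ref{thm:PCW}.
\end{proof}

\section{Proofs of Section \ref{sec:PMA} (\texorpdfstring{\PMA}{PMA})}
\label{app:PMA}

\begin{proof}[Proof of Theorem~\ref{thm:PMA}]
We give a Merlin--Arthur protocol for the no-instances of \prob{Edge-Majority}. The \emph{owner} of a label $l\in\bits{m+1}$ is the string formed by the first $n$ bits of $\VV(l)$. Let $p_x$ be the fraction of all labels that $x$ owns, so that $\sum_xp_x=1$.

Merlin sends a list of at most $11$ pairs $(x,y)$, and we say that their first components are \emph{listed}. Arthur rejects if one of these pairs is an edge. Otherwise, he samples four pairs of labels, all uniformly and independently. He rejects if the two labels in some pair have the same owner and that owner is not listed. In all other cases he accepts.

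On a no-instance, every $x$ belongs to some non-edge $(x,y)$. At most $11$ strings have $p_x>1/12$, and Merlin lists all of them. Arthur then rejects with probability at most $4\sum_{x\text{ not listed}}p_x^2\le4/12=1/3$.

On a yes-instance with solution $x^*$, the $2^m$ labels $\CC(x^*y)$ are distinct and are owned by $x^*$, because $\VV(\CC(x^*y))=x^*y$. Hence $p_{x^*}\ge1/2$. If $x^*$ is listed, Arthur rejects at once. Otherwise, each sampled pair makes him reject with probability at least $1/4$, and he accepts with probability at most $(3/4)^4<1/3$.

This proves $\PMA\subseteq\coMA$, and the proof relativizes. The class \LinP{} is closed under complement, since we may flip the first bit of every element of the order. So $\MA\subseteq\LinP$ gives $\coMA\subseteq\LinP\subseteq\PTW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incomparable}]
Fortnow and Sipser \cite{FS88} constructed an oracle relative to which $\coNP\not\subseteq\cls{IP}$, and hence $\NP\not\subseteq\coMA$. By the relativized Theorems~\ref{thm:PCW} and~\ref{thm:PMA}, we have $\PCW\not\subseteq\PMA$ relative to this oracle.

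For the other separation, the oracle holds, for each $n$, the tables of two functions $\CC\colon\bits{2n}\to\bits{n+1}$ and $\VV\colon\bits{n+1}\to\bits{2n}$. The language of all $1^n$ for which these tables form a yes-instance with $k=1$ is in relativized \PMA. By Theorem~\ref{thm:PCW}, it suffices to diagonalize against \PNP{} machines.

Given such a machine, choose an unused length $n$ with $t^2<2^n$, where $t$ bounds both the number of its queries on input $1^n$ and the running time of each nondeterministic computation that it asks about. We treat direct oracle queries as \NP{} queries. Fix the tables of all other lengths within its reach, and simulate it. For each query, if some completion of the current partial tables has an accepting path, fix the at most $t$ entries read on that path and answer yes. Otherwise answer no. These answers are correct for every completion of the final partial tables, in which fewer than $2^n$ entries are fixed.

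Setting all the remaining entries to $0$ gives a no-instance, because every $x$ has a free entry $\CC(xy)$. On the other hand, some $x^*$ has no fixed entry $\CC(x^*y)$, and at least $2^n$ nonzero labels have a free entry in $\VV$. Matching the pairs $(x^*,y)$ with such labels gives a yes-instance. We choose the completion on which the machine is wrong.
\end{proof}

\section{Proofs of Section \ref{sec:PTW} (\texorpdfstring{\PTW}{PTW})}
\label{app:PTW}
Throughout this section $w$ is a sufficiently large integer, and
\[
N=w^{30},\qquad \delta=w^{-10},\qquad r=50w.
\]

\subsection{Weights and Spread Sets}
The \emph{weight} of a set $X\subseteq[N]$ of size $k\ge0$ is
\[
\theta(X)=\theta_k=k!\,\delta^{k+1}.
\]
The weight $\theta(\XX)$ of a list of sets is the sum of their weights, counting repetitions. The definition is chosen so that
\begin{equation}
\label{eq:theta}
\binom kj\theta_j\theta_{k-j}=\delta\,\theta_k\qquad\text{for }0\le j\le k.
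\end{equation}
A random set $S\subseteq[N]$ is \emph{spread} if $\Pr[X\subseteq S]\le2\theta(X)$ for every nonempty $X$. In particular, it contains any given vertex with probability at most $2\delta^2$.

\begin{lemma}
\label{lem:dichotomy}
Let $\mu$ be a distribution on a finite set $I$, and let $S_x\subseteq[N]$ for each $x\in I$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There is a list $\HH$ of nonempty sets, each contained in some $S_x$, such that $\theta(\HH)\le1$ and, for $x\sim\mu$, the set $S_x$ contains a member of $\HH$ with probability at least $1/2$.
\item[(b)] There is $J\subseteq I$ with $\mu(J)\ge1/2$ such that $S_x$ is spread when $x$ is drawn from $\mu$ conditioned on $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $J=I$ and an empty list $\HH$. While some nonempty $X$ satisfies $\mu(\{x\in J:X\subseteq S_x\})>\theta(X)$, add $X$ to $\HH$ and remove those $x$ from $J$. Each iteration removes more than $\theta(X)$ of the mass, so the process ends with $\theta(\HH)\le1$. If $\mu(J)\le1/2$ at the end, then (a) holds. Otherwise (b) holds.
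\end{proof}

\begin{lemma}
\label{lem:spread}
Let $\XX$ be a list of sets of size at most $r$.
\begin{enumerate}
\item If $S$ is spread, then $\sum_{X\in\XX}\theta(X\setminus S)\le(1+w^{-7})\,\theta(\XX)$ with probability at least $1-1/w$.
\item Let $S_1,S_2,S_3$ be independent spread sets, none of which ever contains a member of $\XX$. Then their union contains a member of $\XX$ with probability at most $20r\delta\,\theta(\XX)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\in\XX$ have size $k$. We have $\theta(X\setminus S)\le\theta(X)+e_X$, where
\[
e_X=\sum_{\emptyset\ne Z\subseteq X\cap S}\theta(X\setminus Z)\ge0.
\]
By \eqref{eq:theta}, $\EX e_X\le\sum_{j=1}^k\binom kj2\theta_j\theta_{k-j}=2k\delta\theta_k\le100w^{-9}\theta(X)$. The first part follows by applying Markov's inequality to $\sum_Xe_X$.

If $X\subseteq S_1\cup S_2\cup S_3$, then $X$ has a partition into sets $Z_i\subseteq S_i$, at least two of which are nonempty. We take a union bound over these partitions, grouped by the triple of sizes. At most $3k$ triples have exactly two nonzero entries, and by \eqref{eq:theta} each contributes at most $4\delta\theta_k$. At most $k^2$ triples have three nonzero entries, and by two applications of \eqref{eq:theta} each contributes at most $8\delta^2\theta_k$. Since $k\le r$ and $r\delta\le1$, the total is at most $20r\delta\theta(X)$. Summing over $X$ proves the second part.
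\end{proof}

\subsection{The Adversary}
An \emph{election} is a subset of $[N]$, possibly empty, together with three linear orders on it, called the voters. We use the same letter for an election and for its set of vertices. A \emph{restriction} of an election is a subset with the three induced orders. For disjoint elections $S$ and $P$, let $S/P$ be the election on their union in which each voter keeps her orders on $S$ and on $P$, and ranks all of $S$ above all of $P$. This operation is associative.

An election $P$ defines a tournament $T(P)$ on $[N]$ as follows. Each voter ranks the vertices outside $P$ below those of $P$, in numerical order, and $T(P)$ is the resulting majority relation.

\begin{observation}
\label{obs:local}
Let $Y$ be disjoint from $P$, and let $S$ be a restriction of $Y$. Then $T(S/P)$ and $T(Y/P)$ agree on all edges with no endpoint in $Y\setminus S$. Hence, if the run of a decision tree on one of them touches no vertex of $Y\setminus S$, the tree has the same run on the other.
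\end{observation}

A \emph{state} is a pair $(P,\GG)$. Here $P$ is an election, called the \emph{base}, and $\GG$ is a list of \emph{forbidden} sets, which are nonempty subsets of $[N]\setminus P$ of size at most $r$. The weight of the state is $\theta(\GG)$. An \emph{extension} of the state is an election $Y$ that is disjoint from $P$ and contains no forbidden set. The tournament $T(Y/P)$ is then a \emph{completion} of the state. The empty election is always an extension, and so is every restriction of an extension.

The adversary changes the state by \emph{steps} of two kinds.
\begin{itemize}
\item It \emph{forbids} a list of sets of total weight at most $1$, by appending them to $\GG$.
\item It \emph{plants} an extension $S$ of size at most $r$, by replacing $P$ with $S/P$ and each $G\in\GG$ with $G\setminus S$. These sets remain nonempty because $S$ is an extension. The step is allowed only if it raises the weight by at most $1$.
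\end{itemize}
Neither step creates new completions. For planting, this is because $Y/S$ is an extension of the old state whenever $Y$ is an extension of the new one. Thus an answer that is valid on all completions remains so after further steps.

All our states will have weight at most $w^3$. In such a state, an extension $S$ of size at most $r$ may be planted whenever it satisfies the inequality of Lemma~\ref{lem:spread}(1) for the list $\GG$.

The next two lemmas show how to answer one \LOP{} query of cost $w$. We denote its set of elements by $E$ and its relation by $\prec$.

\begin{lemma}
\label{lem:violation}
From any state of weight at most $w^3-w^2$, at most $w^2/2$ steps lead to a state in which either a single violation is valid on all completions, or $\prec$ is a strict linear order on all completions.
\end{lemma}
\begin{proof}
Call an extension $S$ \emph{violating} if $|S|\le3w$ and $\prec$ has a violation on $T(S/P)$. Suppose that a completion $T(Y/P)$ has a violation. The trees that check it touch at most $3w$ vertices. By Observation~\ref{obs:local}, the restriction of $Y$ to these vertices is violating. So we are done if there is no violating extension.

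Otherwise, apply Lemma~\ref{lem:dichotomy} to the uniform distribution on the vertex sets of violating extensions. In case (a), forbid $\HH$ and repeat. Each repetition at least halves the number of these vertex sets. There are at most $(N+1)^{3w}$ of them initially, so this happens $O(w\log w)$ times.

If case (b) occurs, then by Lemma~\ref{lem:spread}(1) some violating extension may be planted. Plant it, and let $P'$ be the new base. Choose a violation on $T(P')$. For each vertex outside $P'$ that is touched in checking it, forbid the singleton of that vertex. These singletons have total weight at most $3w\delta^2\le1$. By Observation~\ref{obs:local}, the violation is now valid on all completions.
\end{proof}

\begin{lemma}
\label{lem:minimum}
Consider a state of weight at most $w^3-w^2/2$ such that $\prec$ is a strict linear order on all its completions. At most $w^2/2$ steps lead to a state in which $\prec$ has the same minimum on all completions.
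\end{lemma}
\begin{proof}
The letter $P$ always denotes the current base. A \emph{claim} is a pair $(a,S)$, where $a\in E$ and $S$ is an election disjoint from $P$. Its size and weight are those of $S$. We maintain a list of claims with the following property.
\begin{quote}
$(*)$\quad For every extension $Y$, the list has a claim $(a,S)$ such that $a$ is the minimum on $T(Y/P)$ and $S$ is a restriction of $Y$.
\end{quote}
Let $\Phi$ be the total weight of the list. We begin with the claims $(a,\emptyset)$ for all $a\in E$, so $\Phi\le2^w$. Claims will always have size less than $r$, as we check below.

Forbidding sets preserves $(*)$. When we plant $S$, we replace each claim $(b,S')$ by its restriction $(b,S'\setminus S)$. This preserves $(*)$ too: if $S'$ is a restriction of $Y/S$, then $S'\setminus S$ is a restriction of $Y$. We also use three operations on the list that leave the state unchanged.
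\begin{itemize}
\item \emph{Dropping.} Remove a claim $(a,S)$ in which $S$ is not an extension.
\item \emph{Merging.} If the claims with element $a$ have total weight greater than $\delta$, replace them by the single claim $(a,\emptyset)$, whose weight is $\delta$.
\item \emph{Splitting.} Call $(b,S)$ \emph{false} if $S$ is an extension and $a\prec b$ holds on $T(S/P)$ for some $a$. Fix such an $a$, and let $D$ be the set of vertices touched by the tree for $(a,b)$ on $T(S/P)$. Replace $(b,S)$ by all claims $(b,S^+)$, where $S^+$ is obtained by inserting one vertex of $D\setminus(P\cup S)$ into the three orders of $S$, in any positions.
\end{itemize}
Dropping and merging clearly preserve $(*)$ and do not increase $\Phi$. For splitting, suppose that $S$ is a restriction of an extension $Y$, and that $b$ is the minimum on $T(Y/P)$. Then $a\prec b$ fails on $T(Y/P)$. By Observation~\ref{obs:local}, $Y\setminus S$ meets $D$, so some $S^+$ is a restriction of $Y$. Hence $(*)$ is preserved. If $|S|=k<r$, the new claims have total weight at most
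\[
w(k+1)^3\theta_{k+1}=w(k+1)^4\delta\,\theta_k\le\theta_k/2.
\]
Thus splitting removes at least half of the weight of a false claim.

\medskip\noindent\emph{One round.}
Drop and merge as long as possible. If $\Phi\le1$, go to the final stage. Otherwise, we show how one step reduces $\Phi$ to at most $(1-1/40)\Phi$.

Let $\mu$ choose a claim with probability proportional to its weight, and apply Lemma~\ref{lem:dichotomy}. In case (a), forbid $\HH$ and drop the claims that contain one of its members. This at least halves $\Phi$.

In case (b), let $\nu$ be $\mu$ conditioned on $J$. Say that $(a,S)$ \emph{defeats} $(b,S')$ if $S$ and $S'$ are disjoint and $a\prec b$ holds on $T(S'/S/P)$. We show that for independent $x,y\sim\nu$,
\begin{equation}
\label{eq:defeat}
\Pr[x\text{ defeats }y]\ge1/4.
\end{equation}

Draw three independent claims $x_i=(a_i,S_i)$ from $\nu$, with indices taken modulo $3$. We bound the probabilities of four bad events.
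\begin{enumerate}
\item Two of the $a_i$ are equal. After merging, each element has $\nu$-probability at most $2\delta/\Phi\le2\delta$. So this event has probability at most $6\delta$.
\item Two of the $S_i$ intersect. Since they are independent and spread, this has probability at most $6r\delta^2$.
\item The union of the $S_i$ contains a forbidden set. After dropping, each $S_i$ is an extension. By Lemma~\ref{lem:spread}(2), this event has probability at most $20r\delta w^3$.
\item For some $i$, the sets $S_i$ and $S_{i+1}$ are disjoint, and the tree for $(a_i,a_{i+1})$ touches a vertex of $S_{i+2}$ on $T(S_{i+1}/S_i/P)$. This run is independent of $S_{i+2}$, so the probability is at most $6w\delta^2$.
\end{enumerate}
For large $w$ these bounds sum to less than $1/4$.

Suppose that no bad event occurs. Form an election $Y$ on $S_1\cup S_2\cup S_3$ in which each voter keeps her order within each $S_i$, and the three voters rank the blocks as
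\[
S_3>S_2>S_1,\qquad S_1>S_3>S_2,\qquad S_2>S_1>S_3.
\]
For each $i$, a majority prefers all of $S_{i+1}$ to all of $S_i$. Therefore $T(Y/P)$ and $T(S_{i+1}/S_i/P)$ agree on every edge with no endpoint in $S_{i+2}$. Since $Y$ is an extension, $\prec$ is a strict linear order on $T(Y/P)$. Let $a_i$ be the least of the three elements in this order, so that $a_i\prec a_{i+1}$. As the fourth bad event did not occur, $a_i\prec a_{i+1}$ also holds on $T(S_{i+1}/S_i/P)$. That is, $x_i$ defeats $x_{i+1}$.

So with probability at least $3/4$, some $x_i$ defeats $x_{i+1}$. The three pairs $(x_i,x_{i+1})$ have the same distribution, and \eqref{eq:defeat} follows.

By \eqref{eq:defeat}, with probability at least $1/8$ a claim $x=(a,S)$ drawn from $\nu$ defeats a set of claims of $\nu$-measure at least $1/8$. Since $2/w<1/8$, we can choose such an $x$ for which the inequality of Lemma~\ref{lem:spread}(1) holds both for $\GG$ and for the list of claims. Plant $S$. The total weight of the claims becomes at most $(1+w^{-7})\Phi$.

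The claims defeated by $x$ have total weight at least $\Phi/16$, because $\mu(J)\ge1/2$. They are disjoint from $S$, so planting leaves them unchanged. With respect to the new base, each of them either fails to be an extension or is false. Drop it or split it accordingly. The total weight is now at most
\[
\Big(1+w^{-7}-\frac1{32}\Big)\Phi\le\Big(1-\frac1{40}\Big)\Phi.
\]
This completes the round.

\medskip\noindent\emph{The final stage.}
Since $2^w(1-1/40)^{40w}<1$, we reach $\Phi\le1$ within $40w$ rounds. A round increases the maximum size of a claim by at most one, so all sizes are at most $40w<r$, as required.

Let $a^*$ be the minimum on $T(P)$. Every claim $(b,\emptyset)$ with $b\ne a^*$ is false, and we split it. Then we forbid the vertex sets of all claims of positive size, whose total weight is at most $1$. For any extension of the resulting state, the claim provided by $(*)$ must have size zero, so its element is $a^*$. Thus $a^*$ is the minimum on every completion. We have used at most $40w+1\le w^2/2$ steps.
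\end{proof}

\subsection{The Lower Bound and the Oracle}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Fix an \LOP{} algorithm of cost $w$. Start with the empty base and no forbidden sets. For each query, apply Lemma~\ref{lem:violation} and then, if necessary, Lemma~\ref{lem:minimum}. This takes at most $w^2$ steps and yields an answer that is valid on all completions. There are at most $w$ queries and each step adds at most $1$ to the weight, so the weight hypotheses of both lemmas always hold. A repeated query can be given its earlier answer.

Let $(P,\GG)$ be the state when the algorithm halts. Then $\theta(\GG)\le w^3$ and $|P|\le rw^3\le N/2$. Choose a uniformly random set $Y$ of three vertices outside $P$. It contains a given forbidden set of size $k\ge1$ with probability at most
\[
\Big(\frac6N\Big)^k\le\frac6N\,\delta^{k-1}\le\frac{6}{N\delta^2}\,\theta_k=6w^{-10}\theta_k.
\]
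Since $6w^{-10}\theta(\GG)<1$, some such $Y$ contains no forbidden set.

A single vertex of $Y$ forms an extension, and this vertex is a source in the corresponding completion. The three vertices of $Y$, ranked cyclically by the three voters, form another extension. In its completion they form a $3$-cycle and beat all other vertices, so there is no source. Both completions are majority relations of three linear orders, and all the answers given are valid on both. The algorithm is wrong on one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
For an oracle $\OO$, let
\[
L(\OO)=\{1^n:\ \exists x\in\bits{n}\ \ \forall y\in\bits{n}\setminus\{x\}\ \ xy\in\OO\text{ and }yx\notin\OO\}.
\]
This language is in \PTW{} relative to $\OO$, using a circuit with a single oracle gate.

Enumerate the clocked polynomial-time machines that may query $\OO$ and may make \LOP{} queries about circuits with $\OO$-gates. We handle one machine at each stage. Let $t(n)$ be its time bound. Choose a large multiple $n$ of $30$ such that no string of length $2n$ has been decided yet and $w=2^{n/30}$ exceeds $2t(n)$. Exclude from $\OO$ all undecided strings of length at most $t(n)$, except those of length $2n$.

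The strings of length $2n$ will encode a tournament on $2^n=w^{30}$ vertices, with $xy\in\OO$ exactly when $x$ beats $y$. On input $1^n$ the machine makes at most $t(n)$ queries. Each circuit that it writes has at most $t(n)$ inputs and at most $t(n)$ oracle gates, so an evaluation touches at most $2t(n)<w$ vertices. The machine is therefore an \LOP{} algorithm of cost $w$. By Theorem~\ref{thm:query}, it errs on some tournament with some sequence of valid answers. We encode that tournament in $\OO$.

In the limit, $L(\OO)$ is not in \PLOP{} relative to $\OO$. The remaining statement follows because the inclusions $\LinP\subseteq\PLOP$ and $\LinP\subseteq\PTW\subseteq\SymP$ relativize.
\end{proof}

\end{document}
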